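\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Hilbert space factor via translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Foertsch, Lytchak and Soultanis that a complete metric space splits uniquely into a Hilbert space and a space without line factors. The Hilbert factor is written down explicitly, as a vector space of translations.
\end{abstract}

\maketitle

\section{Introduction}
A \emph{splitting line} in a metric space $X$ is a fiber $\R\times\{z\}$ of some decomposition of $X$ as a direct product $\R\times Z$.

The aim of this note is an elementary proof of \cite[Theorem 1.1]{FLS}:

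\begin{thm}\label{thm: main}
Every complete metric space $X$ is a direct product $X=Y\times H$ of a metric space $Y$ without splitting lines and a Hilbert space $H$, whose dimension may be zero, finite or infinite. This decomposition is unique.

For every $x\in X$, the fiber $H_x$ is the largest Hilbert space factor through $x$, and it is the union of all splitting lines through $x$.
\end{thm}

If there are no splitting lines, their union is read as $\{x\}$. Uniqueness is meant in the strong sense: any two such decompositions have the same fibers through every point. In particular, each isometry of $X$ is the product of an isometry of $Y$ and an isometry of $H$.

Several cases were known before \cite{FLS}. For CAT(0) spaces, the factor $H$ is the group of Clifford translations, \cite[Theorem II.6.15]{BH}. For geodesic spaces of finite affine rank, the result is part of the de Rham theorem of \cite{FL}. In any metric space, two splittings with finite-dimensional Euclidean factors are compatible with a third one, \cite{KL}.

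The proof in \cite{FLS} is, to our knowledge, the only one in the literature in full generality. It establishes a criterion for the intersection of two factors to be a factor. Together with results on affine maps from \cite{FL}, this shows that a splitting line projects to a point or to a splitting line in any factor. A maximal Hilbert factor is then found by Zorn's lemma and a limit of product decompositions.

None of these steps is needed here. We regard $X$ as a subset of a vector space $V$ on which $d^2$ is given by a quadratic form, and consider the vectors $v$ with $X+\R v\subset X$. They form a linear subspace for trivial reasons, and this subspace turns out to be the Hilbert factor. The only result we quote is the Riesz representation theorem.

The embedding $X\subset V$ is not new. It is built from the kernel of Schoenberg \cite{Sch}, see also \cite{BN}. Lytchak recently used it to extend de Rham's theorem to proper metric spaces and to settle a question of Ulam, \cite{Lyt}. This is the work closest to ours. Subsection \ref{subsec: vectors} and the sum formula in Lemma \ref{lem: sum} are contained in \cite[Section 3]{Lyt}; we include the proofs. In \cite[Section 5]{Lyt}, line factors are obtained from special vectors in $V$, the quadratic directions of a convex functional. Theorem \ref{thm: main} itself is taken there from \cite{FLS}, see the proof of \cite[Theorem 7.1]{Lyt}.

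What we add is the subspace of all translations of $X$ inside $V$, and the deduction of Theorem \ref{thm: main} from it. The model is the classical splitting of a convex set along its lineality space, \cite[Section 8]{Roc}.

\section{Notation}
Metric spaces are non-empty, vector spaces are real, and all distances are denoted by $d$. The direct product $A\times B$ carries the metric
$$d^2((a,b),(a',b'))=d^2(a,a')+d^2(b,b')\,.$$
A \emph{decomposition} $X=A\times B$ is an isometry of $X$ onto such a product. Its \emph{fibers} through $x=(a_0,b_0)$ are $A_x=A\times\{b_0\}$ and $B_x=\{a_0\}\times B$. Once $x$ is fixed, we identify $A$ with $A_x$ and $B$ with $B_x$. If $A$ is isometric to a Hilbert space, we call $A_x$ a \emph{Hilbert space factor through $x$}. Splitting lines through $x$ are the one-dimensional examples.

\section{Main observation}
\subsection{Points as vectors}\label{subsec: vectors}
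Let $X$ be any metric space, with a base point $x$. To $p\in X$ we assign the continuous function $k_p:X\to\R$,
\begin{equation}\label{eq: kernel}
k_p(q):=\tfrac12\big(d^2(x,p)+d^2(x,q)-d^2(p,q)\big)\,.
\end{equation}
Note that $k_p(q)=k_q(p)$ and $k_x=0$. Let $V$ be the vector space of functions spanned by all $k_p$. For $f=\sum s_ik_{p_i}$ and $g=\sum t_jk_{q_j}$ in $V$, set
$$\la f,g\ra:=\sum_{i,j}s_it_j\,k_{p_i}(q_j)=\sum_j t_jf(q_j)=\sum_i s_i\,g(p_i)\,.$$
The last two expressions show that the value does not depend on how $f$ and $g$ are written. We obtain a symmetric bilinear form on $V$, in general indefinite. Orthogonality will refer to this form.

By \eqref{eq: kernel}, we have $\la k_p-k_q,k_p-k_q\ra=d^2(p,q)$, so the map $p\mapsto k_p$ is injective. From now on we identify $p$ with $k_p$. Thus $X\subset V$, the base point $x$ is the origin, and
\begin{equation}\label{eq: dist}
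d^2(p,q)=\la p-q,p-q\ra\quad\text{for all } p,q\in X\,.
\end{equation}
For $f\in V$ and $z\in X$ we have $\la f,z\ra=f(z)$. Hence the function $z\mapsto\la f,z\ra$ is continuous on $X$, and it determines $f$.

\subsection{Factors as summands}
Inside $V$, products become orthogonal sums:

\begin{lem}\label{lem: sum}
Let $X=A\times B$. Then $(a,b)=a+b$ for all $a\in A$ and $b\in B$, and $B=X\cap A^\perp$. If $A$ is isometric to a Hilbert space, then $A$ is a linear subspace of $V$.
\end{lem}

\begin{proof}
Let $z=(a',b')$ be any point of $X$. Inserting the product metric into \eqref{eq: kernel}, we get
$$\la a,z\ra=\la a,a'\ra\,,\quad \la b,z\ra=\la b,b'\ra\,,\quad
\la (a,b),z\ra=\la a,a'\ra+\la b,b'\ra\,.$$
Therefore, $(a,b)=a+b$. For $z\in B$ we have $a'=0$, so $B\subset A^\perp$. Conversely, if $a+b\in A^\perp$, then $0=\la a+b,a\ra=d^2(a,x)$, hence $a=0$.

If $A$ is a Hilbert space, choose its origin at $x$. By \eqref{eq: kernel}, its scalar product is $\la a,a'\ra$. Thus $k_a(z)=\la a,a'\ra$ is linear in $a$ for every $z\in X$, which means that the inclusion $A\to V$ is linear.
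\end{proof}

\subsection{Translations}
Our candidate for the Hilbert factor is
$$T:=\{\,v\in V \;:\; p+tv\in X\ \text{ for all } p\in X,\ t\in\R\,\}\,.$$

\begin{prop}\label{prop: main}
The set $T$ is a linear subspace of $V$ contained in $X$. On $T$, the form $\la\cdot,\cdot\ra$ is a scalar product inducing the metric $d$. Every Hilbert space factor through $x$ is contained in $T$.
\end{prop}

\begin{proof}
By definition, $T$ contains $0$ and is closed under scalar multiples. It is closed under sums, since $p+t(v+w)=(p+tv)+tw$. Taking $p=0$ and $t=1$, we see $T\subset X$. The second claim now follows from \eqref{eq: dist}.

Let $X=A\times B$ with a Hilbert space $A$. By Lemma \ref{lem: sum}, $A$ is a linear subspace and $X=A+B$. Hence $X+\R a\subset X$ for all $a\in A$.
\end{proof}

\section{Riesz's Theorem}
Recall that any continuous linear functional on a Hilbert space is the scalar product with some vector. This lets us split off complete subspaces of $T$:

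\begin{lem}\label{lem: riesz}
Let $L\subset T$ be a complete linear subspace, and let $S\subset X$ satisfy $0\in S$ and $S+L\subset S$. Then $(y,v)\mapsto y+v$ is an isometry of $(S\cap L^\perp)\times L$ onto $S$.
\end{lem}

\begin{proof}
The map takes values in $S$. It preserves distances by \eqref{eq: dist}, since $y-y'$ is orthogonal to $v-v'$ for all $y,y'\in L^\perp$ and $v,v'\in L$.

Let $p\in S$. The linear functional $\la p,\cdot\ra$ is continuous on the Hilbert space $L\subset X$, so it equals $\la v,\cdot\ra$ for some $v\in L$. Then $y:=p-v$ lies in $S\cap L^\perp$, and $p=y+v$.
\end{proof}

The completeness of $X$ enters only here:

\begin{lem}\label{lem: complete}
If $X$ is complete, then so is $T$.
\end{lem}

\begin{proof}
Let $v_n\in T$ converge to $v\in X$, and fix $p\in X$ and $t\in\R$. By \eqref{eq: dist}, the points $p+tv_n\in X$ satisfy
$$d(p+tv_n,p+tv_m)=|t|\cdot d(v_n,v_m)\,,$$
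so they converge to some $q\in X$. For every $z\in X$, continuity of $\la\cdot,z\ra$ on $X$ gives
$$\la q,z\ra=\lim_{n\to\infty}\big(\la p,z\ra+t\la v_n,z\ra\big)=\la p+tv,z\ra\,.$$
Hence $p+tv=q\in X$. Thus $v\in T$, and $T$ is closed in $X$.
\end{proof}

\section{End of Proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Choose any $x\in X$ and define $V$ and $T$ as above. Every splitting line through $x$ lies in $T$, by Proposition \ref{prop: main}. Conversely, for $0\neq v\in T$, Lemma \ref{lem: riesz} with $S=X$ and $L=\R v$ shows that $\R v$ is a splitting line. So $T$ is the union of the splitting lines through $x$.

\emph{Existence.} By Lemma \ref{lem: complete}, $T$ is a Hilbert space, and Lemma \ref{lem: riesz} gives
$$X=(X\cap T^\perp)\times T\,.$$
By Proposition \ref{prop: main}, $T$ is the largest Hilbert space factor through $x$. Suppose that $X\cap T^\perp$ decomposes as $Z\times\R$. The $\R$-fiber through $x$ is then a splitting line of $X=Z\times\R\times T$, so it lies in $T\cap T^\perp=\{0\}$, which is impossible. Thus $X\cap T^\perp$ has no splitting lines.

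\emph{Uniqueness.} Let $X=Y\times H$ be any decomposition as in the theorem, with the factors identified with their fibers through $x$. We know that $H\subset T$ and, by Lemma \ref{lem: sum}, that $Y=X\cap H^\perp$. Given $v\in T$, write $v=y+h$ with $y\in Y$ and $h\in H$. Then $y=v-h$ lies in $T\cap H^\perp$, and therefore
$$Y+\R y\subset X\cap H^\perp=Y\,.$$
If $y\neq0$, then Lemma \ref{lem: riesz} with $S=Y$ and $L=\R y$ yields a splitting line in $Y$. Hence $y=0$ and $v\in H$.

We have shown that $H_x=T$ and $Y_x=X\cap T^\perp$, whatever the decomposition. Since $x$ was arbitrary, all claims follow.
\end{proof}

As Lemma \ref{lem: complete} was used only for existence, the proof gives slightly more. In an arbitrary metric space, the union of the splitting lines through a point is a pre-Hilbert space. A decomposition as in Theorem \ref{thm: main} exists if and only if this union is complete, and it is then unique.

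\end{document}
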